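\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ee}{\varepsilon}
\newcommand{\ue}{u^{\varepsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TotVar}\,}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short derivation of the boundary Riemann solver\\ for real viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bianchini and Spinolo that describes the limit, as $\ee\to0^+$, of
\[
E(\ue)\ue_t+A(\ue,\ee\ue_x)\ue_x=\ee B(\ue)\ue_{xx},\qquad
\beta(\ue(t,0))\equiv\bar g,\qquad \ue(0,x)\equiv\bar u_0 .
\]
One argument covers invertible and singular viscosity matrices, and characteristic and non characteristic boundaries. The solver is built from the center manifold theorem, a count of dimensions and two elementary contractions.

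Like the original, the theorem assumes that the viscous problems are well posed and uniformly stable in $L^1$. Convergence is deduced from this and finite propagation speed is not needed. We also allow a characteristic speed to coincide with a speed of the hyperbolic block.
\end{abstract}

\section{Introduction}
This note concerns the behaviour, as $\ee\to0^+$, of the solutions of
\begin{equation}\label{e:pb}
\left\{\begin{array}{l}
E(\ue)\ue_t+A(\ue,\ee\ue_x)\ue_x=\ee B(\ue)\ue_{xx},\qquad \ue\in\R^N,\quad t,x>0,\\
\beta(\ue(t,0))\equiv\bar g,\\
\ue(0,x)\equiv\bar u_0 .
\end{array}\right.
\end{equation}
The system is written in the symmetric form of Kawashima and Shizuta \cite{KS} and need not be conservative. The constants $\bar g$ and $\beta(\bar u_0)$ are close to each other. If $B$ is invertible, $\beta$ is the identity. Otherwise $\beta$ selects the components that may be prescribed at $x=0$.

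Bianchini and Spinolo described the limit in \cite[Theorems 3.1, 3.2, 4.1, 4.2]{BS}. They construct a map $\phi(\bar u_0,s)$ whose values are joined to $\bar u_0$ by a boundary layer and by waves with non negative speed. Their result is that the equation
\[
\bar g=\beta\circ\phi(\bar u_0,s)
\]
has a unique small solution $s$, and that the corresponding waves give the limit of $\ue$ and its trace at $x=0$. The four theorems correspond to invertible or singular $B$ and to non characteristic or characteristic boundary. We prove them together as Theorem \ref{t:main}. The only result beyond elementary analysis that we quote is the center manifold theorem.

The proof also settles two points left aside in \cite{BS}. First, the wave curves are obtained there only when no characteristic speed involved is also a speed of the hyperbolic block \cite[Remark 4.2]{BS}. This restriction excludes the zero speed of the full Navier--Stokes system in Lagrangian coordinates, and we do not need it. Second, the passage from $\phi$ to the limit of $\ue$ is only indicated in \cite{BS}. We carry it out, and the argument shows that convergence follows from stability. Stability itself remains a hypothesis.

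Section \ref{s:over} explains the proof and compares it with the known ones. The hypotheses are in Section \ref{s:hyp}, the map $\phi$ is built in Section \ref{s:solver}, and the limit is identified in Section \ref{s:limit}.

\subsection{Overview of the paper}\label{s:over}
The closest works after \cite{BS} are \cite{BS2} and \cite{AMS}. In \cite{BS2} the construction is extended to doubly characteristic boundaries, which we do not consider. The layers are treated there with slaving manifolds, and the characteristic family as in \cite{BS}. In \cite[Section 4]{AMS} the construction is simplified when the characteristic field is genuinely non linear or linearly degenerate. We make no such assumption.

\subsubsection{Section \ref{s:solver}: the boundary Riemann solver}
We first put the equation of travelling waves in explicit form (Lemma \ref{l:explicit}). This is a slow manifold reduction in the sense of \cite{Fen}; the same device is applied to singular profile equations in \cite{BS2}.

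The first simplification concerns the linear theory. In \cite{BS} the dimension of the stable space is found by perturbing $B$ and expanding the eigenvalues that escape to infinity. Transversality is proved afterwards from the sign of the form $\langle Ap,p\rangle$, following \cite{BSZ}. We apply that sign argument to the stable and the unstable space at once. The two resulting inequalities add up to an identity, which gives both the dimension and the transversality (Lemma \ref{l:trans}). Similar counts are familiar from inertia theory \cite{OS} and from discrete kinetic models \cite{BobBer}.

The main simplification concerns the waves. Building them from a center manifold and an envelope is the idea of \cite{BB,Bia}, and the monotone envelope used at a characteristic boundary comes from \cite{AB,BS}. In \cite{BS} the unknown is a triple of functions on an interval whose length is the wave strength. One must therefore study the regularity of envelopes and their dependence on the interval. We work on $[0,1]$, with the speed as the only unknown. The strength, of either sign, becomes a coefficient in an ordinary differential equation. A single estimate on envelopes is then enough, and it is read off from the max--min formula of isotonic regression \cite{BBBB} (Lemmas \ref{l:env} and \ref{l:wave}).

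For the layers, \cite{BS} uses a center stable manifold, a uniformly stable manifold and a splitting into three components. We add one decaying correction to the center orbit (Lemma \ref{l:layer}). This is the classical Lyapunov--Perron construction of a stable fibre, that is, of the slaving manifold used in \cite{BS2}. The resulting $\phi$ is a small Lipschitz perturbation of an affine map, so $\beta\circ\phi$ is inverted in the usual way.

\subsubsection{Section \ref{s:limit}: the hyperbolic limit}
We replace the wave fan by finitely many smooth fronts that move rigidly and never meet. This is a viscous version of a front tracking approximation. It is compared with $\ue$ through the error estimate for Lipschitz semigroups of \cite[Chapter 2]{Bre}, which we prove in the form we need.

\subsection{Further references}
Boundary conditions for hyperbolic limits were studied in \cite{DL}, and their dependence on $B$ in \cite{Gis}. For characteristic layers with real viscosity see \cite{Rou}. For conservative systems with invertible viscosity, \cite{CS} gives conditions that single out the solution of the boundary Riemann problem among self similar weak solutions.

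\section{Hypotheses}\label{s:hyp}
We fix a state $u^*$ and let $\bar u_0$ vary near it. One may always take $u^*=\bar u_0$. The coefficients $E(u)$, $A(u,p)$, $B(u)$ are of class $\mathcal C^\infty$, and we write $A(u)=A(u,0)$. For other functions, \emph{smooth} means of class $\mathcal C^m$, with $m$ finite but as large as we wish.

\subsection{The hypotheses on the matrices}
The following collects Hypotheses 1, 2 and 3 of \cite{BS}, after the change of variables assumed there.
\begin{hyp}\label{h:str}
For $u$ near $u^*$:
\begin{enumerate}
\item $E(u)$ is symmetric and positive definite, and $A(u)$ is symmetric.
\item $B(u)=\mathrm{diag}(0,b(u))$, where $b$ is $r\times r$, $1\le r\le N$, and $\langle bz,z\rangle>0$ for $z\ne0$. Of the corresponding blocks $A_{ij}$ of $A(u,p)$, only $A_{22}$ depends on $p$.
\item (Kawashima condition) No eigenvector of $E^{-1}(u)A(u)$ lies in $\ker B(u)$.
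\item (Block linear degeneracy) For each $\sigma\in\R$, $\dim\ker(A_{11}(u)-\sigma E_{11}(u))$ is independent of $u$.
\item The eigenvalues of $E^{-1}(u)A(u)$ are distinct.
\end{enumerate}
\end{hyp}
Invertible viscosity is the case $r=N$, in which conditions 3 and 4 are empty.

Let $\lambda_1<\dots<\lambda_N$ and $r_1,\dots,r_N$ be the eigenvalues and eigenvectors of $E^{-1}A$ \emph{at $u^*$}. Let $k$ be the least index with $\lambda_k\ge0$, or $k=N+1$ if there is none. The boundary is \emph{characteristic} if $k\le N$ and $\lambda_k=0$.

\subsection{The boundary condition}
Here all matrices are evaluated at $u^*$. Let $n_{11}$ be the number of negative eigenvalues of $A_{11}$ and let $q=\dim\ker A_{11}$. We use the following subspaces of $\R^N$.
\begin{itemize}
\item $\mathcal Z^-$ (respectively $\mathcal Z^+$) is spanned by the vectors $(z,0)$, where $z$ is an eigenvector of $E_{11}^{-1}A_{11}$ with eigenvalue $\le0$ (respectively $\ge0$). Thus $\dim\mathcal Z^-=n_{11}+q$.
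\item $\mathcal Y^-$ (respectively $\mathcal Y^+$) consists of the values $p(0)$ of the solutions of $Bp'=Ap$ that tend to $0$ at $+\infty$ (respectively $-\infty$).
\item $\mathcal V=\mathcal Y^-+\mathrm{span}\{r_k,\dots,r_N\}$.
\end{itemize}
\begin{hyp}\label{h:bc}
The map $\beta:\R^N\to\R^{N-n_{11}-q}$ is $\mathcal C^1$, and
\[
\text{either}\quad \ker D\beta(u^*)=\mathcal Z^-\quad\text{or}\quad \ker D\beta(u^*)\oplus\mathcal V=\R^N .
\]
\end{hyp}
The first alternative is the property of the explicit boundary condition \cite[Definition 2.1]{BS} recorded in \cite[Section 4.3]{BS}. It holds for the identity when $r=N$. The second covers the general boundary conditions of \cite[Definition 4.1]{BS}. Lemma \ref{l:trans} shows that the first implies the second.

\subsection{The hypothesis on the viscous problems}
Given $\delta_0>0$ and a constant $\bar g$, let $\mathcal D$ be the set of initial data $u_0$ on $[0,\infty)$ such that $\TV u_0$, $|\beta(u_0(0^+))-\bar g|$ and $|u_0(+\infty)-u^*|$ are at most $\delta_0$.
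\begin{hyp}\label{h:stab}
There are $\delta_0,T_0,L>0$, independent of $\ee$ and $\bar g$, such that \eqref{e:pb} with initial datum $u_0\in\mathcal D$ is well posed on $[0,T_0]$, and its solutions $S^\ee_tu_0$ satisfy
\begin{equation}\label{e:stab}
\|S^\ee_tu_0-S^\ee_tu_1\|_{L^1}\le L\|u_0-u_1\|_{L^1},\qquad u_0,u_1\in\mathcal D .
\end{equation}
\end{hyp}
This is Hypothesis 6 of \cite{BS}, for equal and constant boundary data. No class of solutions is specified in \cite{BS}, so we state what we take well posedness to include.
\begin{enumerate}
\item[(a)] Uniqueness: $S^\ee_{t+h}u_0=S^\ee_tS^\ee_hu_0$ whenever $S^\ee_hu_0\in\mathcal D$ and $t+h\le T_0$.
\item[(b)] Smooth compatible data give classical solutions. Precisely, let $u_0$ be smooth, constant for large $x$, and equal near $x=0$ to a steady solution that satisfies the boundary condition. Then $u,u_t,u_x,u_{xx}$ are bounded and continuous on $[0,h_0]\times[0,\infty)$ for some $h_0>0$. No uniformity in $\ee$ or $u_0$ is required.
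\end{enumerate}

\section{Construction of the boundary Riemann solver}\label{s:solver}
This section uses only Hypotheses \ref{h:str} and \ref{h:bc}. The number $\delta>0$ is small, and $C$ denotes constants independent of it. For two functions of parameters that range in a ball of radius $\mathcal O(\delta)$, we write $\Phi\simeq\Psi$ if $\Phi-\Psi$ has Lipschitz constant at most $C\delta$.

\subsection{Preliminary results}
We use the center manifold theorem in the following form \cite{Van}.

\smallskip
\emph{Let $X^*$ be a zero of a $\mathcal C^m$ vector field $F$, $1\le m<\infty$. The center space is the sum of the generalized eigenspaces of $DF(X^*)$ for the eigenvalues with zero real part. There is a $\mathcal C^m$ manifold through $X^*$ whose tangent space at $X^*$ is the center space, to which $F$ is everywhere tangent, and which contains all zeros of $F$ near $X^*$.}

\subsubsection{An explicit form of the profile equation}
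Put $M(u,\sigma)=A(u)-\sigma E(u)$. Travelling waves of speed $\sigma$, and steady solutions when $\sigma=0$, satisfy
\begin{equation}\label{e:prof}
B(u)u''=\big(A(u,u')-\sigma E(u)\big)u' .
\end{equation}

\begin{lem}\label{l:explicit}
Fix $\sigma_0\in\R$ and let $q_0=\dim\ker M_{11}(u^*,\sigma_0)$. There are smooth matrices $R$, $\Lambda$, defined for $(u,y,\sigma)\in\R^N\times\R^{r-q_0}\times\R$ near $(u^*,0,\sigma_0)$, with the following properties.
\begin{enumerate}
\item For each fixed $\sigma$, the component $u$ of any solution of
\begin{equation}\label{e:ode}
u'=R(u,y,\sigma)y,\qquad y'=\Lambda(u,y,\sigma)y
\end{equation}
solves \eqref{e:prof}.
\item Let $R_0,\Lambda_0,B_0,M_0$ be the values at $(u^*,0,\sigma_0)$. The solutions of $B_0p'=M_0p$ are exactly the functions $p=R_0y$ with $y'=\Lambda_0y$. Moreover $\langle B_0R_0y,R_0y\rangle>0$ for $y\neq0$.
\end{enumerate}
\end{lem}
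\begin{proof}
If $r=N$, take $R=I$ and $\Lambda=B^{-1}(A(u,y)-\sigma E)$. In general put $u'=p=(p_1,p_2)$ and $\nu=\sigma-\sigma_0$. Then \eqref{e:prof} reads
\begin{equation}\label{e:split}
M_{11}p_1+M_{12}p_2=0,\qquad bp_2'=M_{21}p_1+(A_{22}(u,p)-\sigma E_{22})p_2 .
\end{equation}

\emph{1. The constraint.} By block linear degeneracy there is a smooth $E_{11}$-orthonormal frame $(Z(u),Y(u))$ of $\R^{N-r}$ such that the columns of $Z$ span $\ker M_{11}(u,\sigma_0)$. Then $Z^TM_{11}=-\nu Z^TE_{11}$, and $Y^TM_{11}Y$ is invertible. Write $p_1=Zc+Y\tilde c$ and $a=M_{21}Z$. The first equation in \eqref{e:split} is equivalent to
\[
a^Tp_2=\nu c,\qquad \tilde c=-(Y^TM_{11}Y)^{-1}Y^TM_{12}\,p_2 .
\]
For $\nu=0$ the matrix $M$ sends $(Zc,0)$ to $(0,ac)$, so $a$ is injective by the Kawashima condition. Hence $\Gamma=a^Tb^{-1}a$ satisfies $\langle\Gamma c,c\rangle>0$ for $c\ne0$, and its eigenvalues have positive real part.

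Let $K(u,\sigma)$ be a smooth frame of $\ker a^T$ and let $P=(K,\ b^{-1}a\Gamma^{-1})$. Since $a^TP=(0,I)$, the matrix $P$ is invertible, and $a^Tp_2=\nu c$ means that $p_2=P\binom{y}{\nu c}$ for some $y\in\R^{r-q_0}$. Thus the solutions of the constraint are the vectors $p=Q(u,\sigma)\binom yc$, for a smooth matrix $Q$.

The second equation in \eqref{e:split} says that $p_2'-b^{-1}ac$ is a smooth matrix times $p_2$. Also $b^{-1}ac=P\binom0{\Gamma c}$. So \eqref{e:split} becomes
\begin{equation}\label{e:fs}
u'=Q\binom yc,\qquad y'=g_1,\qquad \nu c'=\Gamma c+g_2,\qquad\text{where}\quad
\binom{g_1}{g_2}=G(u,y,c,\sigma)\binom y{\nu c}
\end{equation}
and $G$ is smooth. If $q_0=0$ there is no variable $c$, and this is already \eqref{e:ode}.

\emph{2. Elimination of $c$.} In the variables $(u,y,c,\sigma)$ consider the vector field
\[
\Big(\nu Q\binom yc,\ \nu g_1,\ \Gamma c+g_2,\ 0\Big).
\]
It vanishes when $y=0$ and $c=0$. At $(u^*,0,0,\sigma_0)$ only its third component has a non zero differential, and the derivative of that component in $c$ is $\Gamma$. A center manifold is therefore a graph $c=\chi(u,y,\sigma)$ with $\chi(u,0,\sigma)=0$. Tangency means that on this graph
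\begin{equation}\label{e:tang}
\nu\Big(D_u\chi\;Q\binom y\chi+D_y\chi\;g_1\Big)=\Gamma\chi+g_2 .
\end{equation}
Hence, for $c=\chi$, the first two equations in \eqref{e:fs} imply the third. This is true for $\nu=0$ as well. Their right hand sides vanish at $y=0$, so they have the form \eqref{e:ode}.

\emph{3. The linear equation.} Step 1, with coefficients frozen at the base point, turns $B_0p'=M_0p$ into $p=Q\binom yc$, $y'=D_yg_1\,y$ and $0=\Gamma c+D_yg_2\,y$. By \eqref{e:tang} at $\nu=0$, the last equation is $c=D_y\chi\,y$. This gives $p=R_0y$ and $y'=\Lambda_0y$. The lower block of $R_0$ is $K$, so $\langle B_0R_0y,R_0y\rangle=\langle bKy,Ky\rangle>0$ for $y\ne0$.
\end{proof}

\subsubsection{A transversality lemma}
\begin{lem}\label{l:trans}
For every $\sigma_0$, the center space of $\Lambda_0$ is $\ker\Lambda_0$, and $R_0$ maps it bijectively onto $\ker M_0$. Moreover
\begin{equation}\label{e:sum}
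\R^N=\mathcal Z^-\oplus\mathcal Y^-\oplus\mathrm{span}\{r_k,\dots,r_N\}.
\end{equation}
In particular $\dim\mathcal Y^-=k-1-n_{11}-q$.
\end{lem}
\begin{proof}
Along a solution $p=R_0y$ of $B_0p'=M_0p$ we have
\begin{equation}\label{e:lyap}
\langle M_0p,p\rangle'=2\langle B_0p',p'\rangle>0\qquad\text{unless }y'=0 .
\end{equation}
So periodic solutions are constant, and $\Lambda_0$ has no imaginary eigenvalue other than $0$. The constant solutions show that $R_0\ker\Lambda_0=\ker M_0$. If $\Lambda_0y_1=y_0\in\ker\Lambda_0$, then
\[
\langle B_0R_0y_0,R_0y_0\rangle=\langle M_0R_0y_1,R_0y_0\rangle=\langle R_0y_1,M_0R_0y_0\rangle=0,
\]
so $y_0=0$. This proves the first assertion.

Now let $\sigma_0=0$ and $A=A(u^*)$. The range of $R_0$ is $\mathcal Y^-\oplus\ker A\oplus\mathcal Y^+$. It has dimension $r-q$ and meets $\ker B_0$ only at $0$. Since $AR_0=B_0R_0\Lambda_0$, it is orthogonal to $\ker B_0$ for the form $\langle A\,\cdot,\cdot\rangle$. By \eqref{e:lyap} this form is $\le0$ on $\mathcal Y^-$ and $\ge0$ on $\mathcal Y^+$. As $\mathcal Z^\pm\subseteq\ker B_0$, the sums
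\[
\mathcal N^\pm=\mathcal Z^\pm\oplus\mathcal Y^\pm\oplus\ker A
\]
are direct, and the form is $\le0$ on $\mathcal N^-$ and $\ge0$ on $\mathcal N^+$.

Let $n_+,n_-,n_0$ count the positive, negative and zero $\lambda_i$. The form is positive definite on $\mathrm{span}\{r_i:\lambda_i>0\}$, which therefore meets $\mathcal N^-$ only at $0$. So $\dim\mathcal N^-\le N-n_+$, and likewise $\dim\mathcal N^+\le N-n_-$. But
\[
\dim\mathcal N^-+\dim\mathcal N^+=(N-r+q)+(r-q)+n_0=(N-n_+)+(N-n_-).
\]
Both inequalities are thus equalities, and the first gives \eqref{e:sum}.
\end{proof}

\subsubsection{The monotone envelope}
For $h\in L^\infty(0,1)$ let $H(\tau)=\int_0^\tau h$, and let $H_*$ be the convex envelope of $H$ on $[0,1]$. Recall that $H_*$ is continuous, equals $H$ at $0$ and $1$, and is affine on each interval where $H_*<H$. With $H_*'$ the right derivative, define
\[
\mathcal Ph=\max\{H_*',0\}\qquad\text{on }[0,1).
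\]
This function is non negative, non decreasing and right continuous.

\begin{lem}\label{l:env}
\begin{enumerate}
\item $\|\mathcal Ph_1-\mathcal Ph_2\|_\infty\le\|h_1-h_2\|_\infty$.
\item The function $V(\tau)=\int_\tau^1(\mathcal Ph-h)$ is non negative, and $\mathcal Ph$ is constant on each component of $\{V>0\}$. If $V(0)>0$, then $\mathcal Ph(0)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $H_*'(\tau)\ge c$ exactly when $H_*(t)-ct$ has a minimum point in $[0,\tau]$. This function and $H(t)-ct$ have the same leftmost minimum point. So the condition holds exactly when some $a\le\tau$ satisfies $H(b)-H(a)\ge c(b-a)$ for all $b>\tau$. Hence
\[
H_*'(\tau)=\max_{a\le\tau}\ \inf_{b>\tau}\ \frac1{b-a}\int_a^bh ,
\]
which proves the first point. Next,
\[
V(\tau)=(H-H_*)(\tau)+\int_\tau^1\max\{-H_*',0\},
\]
and both terms are non negative. If the first is positive, then $\tau\ne0$ and $H_*'$ is constant near $\tau$. If the second is positive, then $H_*'<0$ near $\tau$ by monotonicity, so $\mathcal Ph=0$ there.
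\end{proof}

\subsection{The boundary Riemann solver}
\subsubsection{Waves with non negative speed}
Fix $i\ge k$ and consider \eqref{e:ode} with $\sigma_0=\lambda_i$, together with $\sigma'=0$. By Lemma \ref{l:trans} its center space at $(u^*,0,\lambda_i)$ is $\R^N\times\R y_i\times\R$, where $R_0y_i=r_i$ and $\Lambda_0y_i=0$. Let $v$ be a linear function of $y$ equal to $1$ at $y_i$. A center manifold is a graph $y=\Upsilon(u,v,\sigma)$. It contains the equilibria, so $\Upsilon(u,0,\sigma)=0$. With $\omega=(u,v)$ and $\omega^*=(u^*,0)$, the equation on it has the form
\begin{equation}\label{e:cm}
\omega'=v\,f(\omega,\sigma),\qquad f=(\tilde r,\psi)\in\R^N\times\R,\qquad f(\omega^*,\lambda_i)=(r_i,0).
\end{equation}
Insert $u'=v\tilde r$ in \eqref{e:prof} and divide by $v$. The result, valid for $v=0$ by continuity, is
\begin{equation}\label{e:eig}
M(u,\sigma)\tilde r=\psi B(u)\tilde r+\mathcal O(|v|).
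\end{equation}
Differentiate in $\sigma$ at $(\omega^*,\lambda_i)$ and multiply by $r_i$. This gives
\[
\kappa:=-\psi_\sigma(\omega^*,\lambda_i)=\frac{\langle E(u^*)r_i,r_i\rangle}{\langle B(u^*)r_i,r_i\rangle}>0 .
\]
Hence $h(\omega,\sigma)=\sigma+\psi(\omega,\sigma)/\kappa$ satisfies $h=\lambda_i$ and $h_\sigma=0$ at $(\omega^*,\lambda_i)$.

Given a right state $\bar u$ and a strength $s\in\R$, we look for functions of $\tau\in[0,1]$ such that
\begin{equation}\label{e:fix}
\omega(\tau)=(\bar u,0)+s\int_\tau^1f(\omega,\sigma),\qquad \sigma=\mathcal P\big(h(\omega,\sigma)\big).
\end{equation}

\begin{lem}\label{l:wave}
For $|\bar u-u^*|,|s|\le\delta$, problem \eqref{e:fix} has a unique solution near the constant $(\omega^*,\lambda_i)$. It is a Lipschitz function of $(\bar u,s)$ in the sup norm, it is within $C\delta$ of that constant, and
\begin{equation}\label{e:T}
\omega(0)\simeq(\bar u+sr_i,\,0).
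\end{equation}
\end{lem}
\begin{proof}
Fix $\rho$ such that $|h_\sigma|\le1/4$ when $|\omega-\omega^*|,|\sigma-\lambda_i|\le\rho$. Let $\sigma\in L^\infty(0,1)$ satisfy $\|\sigma-\lambda_i\|_\infty\le\rho$. The first equation in \eqref{e:fix} is a Cauchy problem with datum at $\tau=1$. Its solution satisfies $\|\omega-\omega^*\|_\infty\le C\delta$. If $\Delta$ denotes the difference between two choices of $(\bar u,s,\sigma)$, Gronwall's lemma gives
\[
\|\Delta\omega\|_\infty\le C\big(|\Delta\bar u|+|\Delta s|+\delta\|\Delta\sigma\|_\infty\big).
\]
By Lemma \ref{l:env},
\[
\|\Delta\mathcal P(h(\omega,\sigma))\|_\infty\le\big(\tfrac14+C\delta\big)\|\Delta\sigma\|_\infty+C\big(|\Delta\bar u|+|\Delta s|\big).
\]
Since $\lambda_i\ge0$, the constant $\sigma=\lambda_i$ is a fixed point when $(\bar u,s)=(u^*,0)$. So, for small $\delta$, the map $\sigma\mapsto\mathcal P(h(\omega,\sigma))$ is a contraction of the ball into itself, and its fixed point is Lipschitz in $(\bar u,s)$.

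Finally, $\omega(0)-(\bar u+sr_i,0)$ is the product of $s$ and $\int_0^1\big(f-(r_i,0)\big)$. Both factors are Lipschitz and vanish at $(u^*,0)$, which gives \eqref{e:T}.
\end{proof}

The $i$-th \emph{curve of admissible states} is $T^i_s\bar u:=u(0)$. To read off the waves, put
\[
V(\tau)=-\int_\tau^1\psi=\kappa\int_\tau^1(\sigma-h),\qquad\text{so that}\quad v=-sV,\quad V'=\psi,\quad \omega_\tau=-sf .
\]
By Lemma \ref{l:env}, $V\ge0$ and $\sigma$ is constant on each component $I$ of $\{V>0\}$. If $\lambda_i>0$, then $\sigma>0$ and hence $V(0)=0$. We need two facts.
\begin{enumerate}
\item[(W1)] Let $\tau(x)$ solve $\tau'=V(\tau)$ in $I$. Then $\omega(\tau(x))$ solves \eqref{e:cm}, so $u(\tau(x))$ solves \eqref{e:prof}. Since $V$ is Lipschitz, an endpoint of $I$ where $V=0$ is reached only as $x\to\pm\infty$. There $v\to0$, so the first two derivatives of the profile tend to $0$. Thus $I$ carries a complete travelling wave, unless $0\in I$. In that case it carries a steady solution on $[0,\infty)$ that starts at $u(0)$.
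\item[(W2)] By \eqref{e:eig}, $|M(u,\sigma)u_\tau|\le C(V+|V'|)$ almost everywhere. In particular $M(u,\sigma)u_\tau=0$ almost everywhere on $\{V=0\}$, which carries the rarefactions and contact discontinuities.
\end{enumerate}

Now let $|\bar u_0-u^*|\le\delta$ and $|s_k|,\dots,|s_N|\le\delta$. Place the paths that define $T^k_{s_k}\circ\dots\circ T^N_{s_N}\bar u_0$ on consecutive unit intervals, with the $k$-th family first. We obtain functions $u,V,\sigma$ on $[0,n]$, where $n=N-k+1$. The functions $u$ and $V$ are Lipschitz and $|u_\tau|\le C\delta$. The function $\sigma$ is non negative and, since the $\lambda_i$ are distinct, non decreasing. Moreover $u(n)=\bar u_0$, $V(n)=0$, and \eqref{e:T} gives
\begin{equation}\label{e:comp}
u(0)=T^k_{s_k}\circ\dots\circ T^N_{s_N}\bar u_0\simeq\bar u_0+\sum_{i\ge k}s_ir_i .
\end{equation}
If $n=0$ the path is the single point $\bar u_0$. Let $\tau_0$ be the first zero of $V$. Then $\sigma=0$ on $[0,\tau_0)$, and $\tau_0=0$ if the boundary is not characteristic. The \emph{wave fan} is $W(x/t)$, where
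\begin{equation}\label{e:fan}
W(\zeta)=u\big(\mathrm{meas}\{\tau:\sigma(\tau)\le\zeta\}\big),\qquad\zeta>0 .
\end{equation}
At $t=0$ we read $W(x/t)$ as $\bar u_0$.

\subsubsection{Boundary layers}
Write \eqref{e:ode} with $\sigma=\sigma_0=0$ as $X'=F(X)$, $X=(u,y)$. Let $J=DF(u^*,0)$, let $\mathcal S$ be the stable space of $J$, and let $\pi$ be the spectral projection onto $\mathcal S$. The elements of $\mathcal S$ are the vectors $(R_0y,\Lambda_0y)$ with $y$ in the stable space of $\Lambda_0$. Hence the projection $\pi_u(u,y)=u$ is an isomorphism from $\mathcal S$ to $\mathcal Y^-$. Fix $\gamma>0$ such that $|e^{xJ}\pi|\le Ce^{-3\gamma x}$ for $x\ge0$.

The path above determines a solution $X^c$ of $X'=F(X)$ on $[0,\infty)$. If the boundary is not characteristic, let $X^c\equiv(u(0),0)$. If it is, let $X^c$ be the orbit on the $k$-th center manifold, with $\sigma=0$, that starts at the initial point $\omega(0)$ of the $k$-th path. This orbit is constant if $V(0)=0$, and otherwise runs through $[0,\tau_0)$ by (W1). In all cases $X^c$ stays within $C\delta$ of $(u^*,0)$ and tends to $(u(\tau_0),0)$. Its first component starts at $u(0)$ and has total variation at most $C\delta$.

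For two values of $\alpha=(\bar u_0,s_k,\dots,s_N)$ we have
\begin{equation}\label{e:slow}
|\Delta X^c(x)|\le Ce^{\gamma x}|\Delta\alpha| .
\end{equation}
Indeed, the starting point is Lipschitz in $\alpha$. In the characteristic case the Jacobian of \eqref{e:cm} is within $C\delta$ of the nilpotent map $(u,v)\mapsto(vr_k,0)$, so Gronwall's lemma gives \eqref{e:slow} for small $\delta$.

\begin{lem}\label{l:layer}
To each $\xi\in\mathcal S$ with $|\xi|\le C\delta$ one can associate a solution $U$ of \eqref{e:prof} on $[0,\infty)$, with $\sigma=0$, such that $\TV U\le C\delta$ and $(U,U',U'')\to(u(\tau_0),0,0)$ at $+\infty$. As a function of $(\alpha,\xi)$,
\[
U(0)\simeq u(0)+\pi_u\xi ,
\]
and $U(0)=u(0)$ if $\xi=0$.
\end{lem}
\begin{proof}
The function $X^c+\Xi$ is an orbit if $\Xi'=J\Xi+\Phi(X^c,\Xi)$, where $\Phi(X,\Xi)=F(X+\Xi)-F(X)-J\Xi$. We solve
\begin{equation}\label{e:LP}
\Xi=e^{xJ}\xi+\mathcal K\,\Phi(X^c,\Xi),\qquad
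\mathcal Kg(x)=\int_0^xe^{(x-t)J}\pi g\,dt-\int_x^\infty e^{(x-t)J}(I-\pi)g\,dt .
\end{equation}
Let $\|g\|_\mu=\sup_{x\ge0}e^{\mu x}|g(x)|$. Since $e^{-xJ}(I-\pi)$ grows at most polynomially for $x\ge0$, the operator $\mathcal K$ is bounded for both $\mu=\gamma$ and $\mu=2\gamma$. We have $\Phi(X,0)=0$, and for arguments within $\mathcal O(\delta)$ of $((u^*,0),0)$,
\begin{equation}\label{e:Phi}
|\Phi(X_1,\Xi_1)-\Phi(X_2,\Xi_2)|\le C\delta|\Xi_1-\Xi_2|+C|\Xi_1|\,|X_1-X_2| .
\end{equation}
So \eqref{e:LP} defines a contraction on a ball $\|\Xi\|_{2\gamma}\le C|\xi|$. Let $\Xi$ be its fixed point and $U=\pi_u(X^c+\Xi)$. Since $|\Xi'|\le C|\Xi|$, the bound on $\TV U$ follows. The limits hold because the orbit tends to an equilibrium.

To compare two values of $(\alpha,\xi)$ we use the weaker norm. By \eqref{e:slow}, \eqref{e:Phi} and \eqref{e:LP},
\[
\|\Delta\Phi\|_\gamma\le C\delta\big(\|\Delta\Xi\|_\gamma+|\Delta\alpha|\big),\qquad
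\|\Delta\Xi\|_\gamma\le C\big(|\Delta\xi|+\|\Delta\Phi\|_\gamma\big).
\]
Hence $\|\Delta\Phi\|_\gamma\le C\delta(|\Delta\xi|+|\Delta\alpha|)$. As $\Xi(0)=\xi+(\mathcal K\Phi)(0)$, we obtain $\Xi(0)\simeq\xi$.
\end{proof}

\subsubsection{The map $\phi$}
By Lemma \ref{l:trans} we may label linear coordinates of $\xi\in\mathcal S$ as $s_{n_{11}+q+1},\dots,s_{k-1}$. With $s=(s_{n_{11}+q+1},\dots,s_N)$, define
\begin{equation}\label{e:phi}
\phi(\bar u_0,s)=U(0).
\end{equation}

\begin{pro}\label{p:inv}
For every small $\delta>0$ there is $\delta_1>0$ such that, if $|\bar u_0-u^*|\le\delta$, then $s\mapsto\beta\circ\phi(\bar u_0,s)$ is bi-Lipschitz on $\{|s|\le\delta\}$ and its image contains $\{|\bar g-\beta(\bar u_0)|\le\delta_1\}$.
\end{pro}
\begin{proof}
By \eqref{e:comp} and Lemma \ref{l:layer}, $\phi(\bar u_0,0)=\bar u_0$ and
\[
\phi(\bar u_0,s)\simeq\bar u_0+\mathcal Ls,\qquad \mathcal Ls=\pi_u\xi+\sum_{i\ge k}s_ir_i .
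\]
By \eqref{e:sum}, $\mathcal L$ is an isomorphism onto $\mathcal V$, and in both cases of Hypothesis \ref{h:bc} the matrix $\mathcal A=D\beta(u^*)\mathcal L$ is invertible. Write $\beta\circ\phi=\beta(\bar u_0)+\mathcal A(s+e(s))$. Then $e(0)=0$, and $e$ has Lipschitz constant at most $1/2$ for small $\delta$. So $s\mapsto s+e(s)$ is bi-Lipschitz, and by the contraction principle its image contains the ball of radius $\delta/2$.
\end{proof}

\begin{rem}
This is the solver of \cite{BS}, up to the choice of coordinates and of center manifolds. For $s>0$, the substitution $\tau\mapsto s(1-\tau)$ turns \eqref{e:fix} into the fixed point problem with the monotone concave envelope of \cite[Section 3.2.3]{BS}. For $s<0$ it gives the convex version. If $\lambda_i>0$ the truncation at $0$ is inactive, and $T^i$ is the curve of \cite{Bia}. The correction $\Xi$ takes the place of the stable and perturbation components of \cite{BS}. For $\bar u_0=u^*$, letting $\delta\to0$ above shows that $\phi$ is differentiable at $s=0$ with differential $\mathcal L$.
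\end{rem}

\section{Characterization of the hyperbolic limit}\label{s:limit}
We now assume Hypothesis \ref{h:stab} as well, and take $\delta,\delta_1\le\delta_0$. Norms without a subscript are those of $L^1(0,\infty)$. The residual of a smooth function $w(t,x)$ is
\[
\mathcal E^\ee[w]=w_t+E(w)^{-1}\big(A(w,\ee w_x)w_x-\ee B(w)w_{xx}\big).
\]

\subsection{A preliminary error estimate}
\begin{lem}\label{l:err}
Let $T\le T_0$ and let $w$ be smooth on $[0,T]\times[0,\infty)$, with $\TV w(t)\le\delta_0/2$. Assume that $w=\bar u_0$ for $x\ge a$, and that near $x=0$ it equals a steady solution that satisfies the boundary condition. Then
\[
\|S^\ee_Tw(0)-w(T)\|\le LT\sup_t\|\mathcal E^\ee[w](t)\| .
\]
\end{lem}
\begin{proof}
Write $S=S^\ee$. Fix $t$. We claim that, as $h\to0^+$,
\begin{equation}\label{e:cons}
S_hw(t)\in\mathcal D,\qquad S_hw(t)=w(t)+h\big(w_t-\mathcal E^\ee[w]\big)(t)+o(h)\quad\text{in }L^1 .
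\end{equation}
On $[0,a]$ the expansion and the continuity of the total variation follow from (b) in Hypothesis \ref{h:stab}. It remains to show that $z(h)=S_hw(t)-\bar u_0$ has $L^1$ norm $o(h)$ and total variation $o(1)$ on $[a,\infty)$. In this step constants may depend on $\ee$ and $w(t)$.

Multiply the equation by $\varrho z$, where $\varrho(x)=e^{\ell-|x-\ell|}$ and $\ell>a$, and integrate by parts on $[a,\infty)$. Since $A(u)$ is symmetric and only $A_{22}$ depends on $u_x$, the remaining integrands that contain $z_x$ are $-\ee\varrho\langle bz_{2x},z_{2x}\rangle$ and $\mathcal O(\varrho|z||z_{2x}|)$. Their sum is at most $C\varrho|z|^2$. The boundary terms are $\mathcal O(|z(h,a)|)=o(h)$, because $z$ and $z_h$ vanish at $(0,a)$. So, uniformly in $\ell$,
\[
\frac d{dh}\int_a^\infty\varrho\langle Ez,z\rangle\le C\int_a^\infty\varrho|z|^2+o(h).
\]
Gronwall's lemma and $\ell\to\infty$ give $\int_a^\infty e^x|z|^2=o(h^2)$. The $L^1$ bound follows by Cauchy--Schwarz. On $I=[a+j,a+j+1]$ we have $\|z_x\|_{L^2(I)}^2\le C\|z\|_{L^2(I)}\|z\|_{H^2(I)}\le Che^{-j/2}$, and summing the square roots over $j\ge0$ bounds the variation. This proves \eqref{e:cons}.

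Let $\Theta(t)=S_{T-t}w(t)$. By \eqref{e:stab}, (a) and \eqref{e:cons},
\begin{align*}
\|\Theta(t+h)-\Theta(t)\|&\le L\|w(t+h)-S_hw(t)\|=Lh\|\mathcal E^\ee[w](t)\|+o(h),\\
\|\Theta(t-h)-\Theta(t)\|&\le L\|w(t-h)-w(t)\|+L\|S_hw(t)-w(t)\|=o(1).
\end{align*}
Thus $\|\Theta(t)-\Theta(0)\|$ is continuous, and its upper right derivative is at most $L\|\mathcal E^\ee[w](t)\|$. The lemma follows.
\end{proof}

\subsection{Approximate solutions}
Let $s$ solve $\beta\circ\phi(\bar u_0,s)=\bar g$, and let $u,V,\sigma,\tau_0,W,U$ be the corresponding objects of Section \ref{s:solver}. Below, $C_\eta$ may depend on $\eta$, while $C$ does not. Neither depends on $t$ or $\ee$.

\begin{lem}\label{l:app}
For every $\eta>0$ there is a smooth function $w$ on $[0,\infty)^2$, equal to $U(x)$ near $x=0$ and to $\bar u_0$ for $x\ge C_\eta(1+t)$, such that for all $t\ge0$
\[
\TV w(t)\le C\delta,\qquad\|\mathcal E^1[w](t)\|\le C\eta,\qquad\|w(t)-W(\cdot/t)\|\le C_\eta+C\eta t .
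\]
\end{lem}
\begin{proof}
\emph{1. A partition.} We have $V'=0$ almost everywhere on $\{V=0\}$. So we can select finitely many components of $\{V>0\}$ in $(\tau_0,n)$ such that the integral of $V+|V'|$ over the rest of $(\tau_0,n)$ is at most $\eta$. Cut this rest into finitely many \emph{short} intervals, of length at most $\eta$. Together with the selected components they form a partition $\tau_0<\tau_1<\dots<\tau_m=n$.

Let $\sigma_j=\sigma(\tau_{j-1})$, so that $0\le\sigma_1\le\dots\le\sigma_m$. Let $\sigma^\eta$ equal $0$ on $[0,\tau_0)$ and $\sigma_j$ on $[\tau_{j-1},\tau_j)$. It differs from the monotone function $\sigma$ only on short intervals, so
\begin{equation}\label{e:sig}
\int_0^n|\sigma-\sigma^\eta|\le C\eta .
\end{equation}

\emph{2. One front for each interval.} Define the defect of a function $\Psi(x)$ at speed $c$ by
\[
D(\Psi,c)=\int\big|(A(\Psi,\Psi')-cE(\Psi))\Psi'-B(\Psi)\Psi''\big|\,dx .
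\]
We construct smooth functions $U_j$ that go from $u(\tau_{j-1})$ to $u(\tau_j)$ and have compactly supported derivative.

On a selected component, take the travelling wave of (W1) and join it to its two limits by cutoffs on two distant unit intervals. The wave converges together with two derivatives. Hence the defect $D(U_j,\sigma_j)$ and the added variation are as small as we please. In the same way cut off the layer $U$ near $+\infty$, and call the result $U_0$.

On a short interval, let $d_j=u(\tau_j)-u(\tau_{j-1})$ and $U_j(x)=u(\tau_{j-1})+\theta(x/\ell)d_j$. Here $\ell$ is large, and $\theta$ is smooth and monotone, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. Using $d_j=\int u_\tau$ and (W2), we find
\begin{align*}
D(U_j,\sigma_j)&\le|M(u(\tau_{j-1}),\sigma_j)d_j|+C|d_j|^2+C/\ell\\
&\le C\int_{\tau_{j-1}}^{\tau_j}\big(V+|V'|+|\sigma-\sigma_j|+\eta\big)\,d\tau+C/\ell .
\end{align*}
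For large $\ell$ and distant cutoffs, the defects of $U_0,\dots,U_m$ add up to at most $C\eta$, and their variations to at most $C\delta$.

\emph{3. Assembling the fronts.} Translate $U_1,\dots,U_m$ so that the supports of $U_0',U_1',\dots,U_m'$ lie in disjoint intervals of $[0,\infty)$, in this order, the first of which contains $[0,1]$. Put
\[
w(t,x)=U_0(x)+\sum_{j=1}^m\big(U_j(x-\sigma_jt)-u(\tau_{j-1})\big).
\]
The speeds are non negative and ordered, so the fronts never overlap. Hence $\|\mathcal E^1[w](t)\|$ is at most $C$ times the sum of the defects, and the first two estimates hold.

Replace $U_0$ by $u(\tau_0)$ and each front by a jump at $x=\sigma_jt$. This changes $w(t)$ by at most $C_\eta$ in $L^1$. The result is $W^\eta(x/t)$, where $W^\eta$ is given by \eqref{e:fan} with $\sigma^\eta$ in place of $\sigma$. Since $u$ is Lipschitz, Fubini's theorem and \eqref{e:sig} give
\[
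\|W^\eta-W\|\le C\int_0^\infty\mathrm{meas}\{\sigma^\eta\le\zeta<\sigma\}\,d\zeta=C\int_0^n|\sigma-\sigma^\eta|\le C\eta .
\]
The third estimate follows.
\end{proof}

\subsection{The hyperbolic limit}
\begin{teo}\label{t:main}
Assume Hypotheses \ref{h:str}, \ref{h:bc} and \ref{h:stab}. There are $\delta,\delta_1>0$ such that the following statements are true whenever $|\bar u_0-u^*|\le\delta$ and $|\bar g-\beta(\bar u_0)|\le\delta_1$.
\begin{enumerate}
\item With $\phi$ defined by \eqref{e:phi}, the equation
\[
\bar g=\beta\circ\phi(\bar u_0,s_{n_{11}+q+1},\dots,s_N)
\]
has exactly one solution with $|s|\le\delta$, and this solution is a Lipschitz function of $\bar g$.
\item The solutions of \eqref{e:pb} converge to the corresponding wave fan \eqref{e:fan}:
\[
\lim_{\ee\to0^+}\ \sup_{0\le t\le T_0}\|\ue(t)-W(\cdot/t)\|_{L^1(0,\infty)}=0 .
\]
\item The trace of the limit at $x=0$ is $u(\bar\tau)$, where $\bar\tau=\mathrm{meas}\{\sigma=0\}$. If the boundary is not characteristic, the trace is $T^k_{s_k}\circ\dots\circ T^N_{s_N}\bar u_0$.
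\end{enumerate}
\end{teo}
\begin{proof}
The first point is Proposition \ref{p:inv}. Take $\delta$ so small that $C\delta\le\delta_0/2$ in Lemma \ref{l:app}, and let $w^\ee(t,x)=w(t/\ee,x/\ee)$. Then
\[
\|\mathcal E^\ee[w^\ee](t)\|\le C\eta,\qquad\|w^\ee(t)-W(\cdot/t)\|\le\ee C_\eta+C\eta t .
\]
By \eqref{e:stab} and Lemma \ref{l:err}, for $t\le T_0$,
\begin{align*}
\|\ue(t)-W(\cdot/t)\|&\le L\|\bar u_0-w^\ee(0)\|+\|S^\ee_tw^\ee(0)-w^\ee(t)\|+\|w^\ee(t)-W(\cdot/t)\|\\
&\le(L+1)(\ee C_\eta+C\eta T_0).
\end{align*}
Letting $\ee\to0$ and then $\eta\to0$ proves the second point. The third follows by letting $\zeta\to0^+$ in \eqref{e:fan}. In the non characteristic case $\sigma>0$, so $\bar\tau=0$.
\end{proof}

\begin{rem}
With $u^*=\bar u_0$ this gives Theorems 3.1 and 3.2 of \cite{BS} for $r=N$, and Theorems 4.1 and 4.2 for $r<N$. The freedom to move $\bar u_0$ covers nearly characteristic boundaries: if a speed vanishes at $u^*$, the same $\delta_1$ serves all nearby $\bar u_0$, whatever the sign and size of that speed at $\bar u_0$. More generally, by a finite covering, one $\delta_1$ serves any compact set of states at which the hypotheses hold.
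\end{rem}

\end{document}
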